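\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\large\textbf{Wigner integrals of different orders can have the same law}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract:} Two nonzero multiple Wiener--It\^o integrals of different orders never have the same law. Kemp, Nourdin, Peccati and Speicher asked whether this is also true of multiple Wigner integrals. We prove that it is not: there are two Wigner integrals with unit variance, of orders $4$ and $6$, whose distributions coincide exactly. It follows that a single law can belong to arbitrarily many Wigner chaoses. We also prove that the phenomenon requires infinitely many variables: among kernels of finite rank, the law does determine the order.}

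\section{Introduction}

Since the Fourth Moment Theorem of Nualart and Peccati \cite{NP}, much work has been devoted to the laws of multiple Wiener--It\^o integrals. A basic feature of these laws is that they remember the order of the integral. A nonzero integral of order $q$ has tails of the type $\exp(-ct^{2/q})$, see \cite[Chapter 6]{janson}, so that two different chaoses have no law in common apart from $\delta_0$.

In free probability, the corresponding objects are the {\it multiple Wigner integrals}
\[
I_q(f)=\int_{\R_+^q}f(t_1,\ldots,t_q)\,dS_{t_1}\ldots dS_{t_q},\qquad f\in L^2(\R_+^q),
\]
constructed by Biane and Speicher \cite{BS} from a free Brownian motion $S$. They are bounded operators, and the argument based on tails is lost. When they proved the free Fourth Moment Theorem, Kemp, Nourdin, Peccati and Speicher pointed out that it was unknown whether different Wigner chaoses have disjoint classes of laws (see the paragraph preceding Corollary 1.7 in \cite{knps}). The problem was raised again by Nourdin and Peccati after Proposition 1.5 in \cite{np-poisson}.

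Three results pointed towards a positive answer, each of them obtained as a by-product of a limit theorem. The semicircular law occurs in no chaos of order $q\geq2$ \cite[Corollary 1.7]{knps}. The centered free Poisson laws occur in no chaos of order $q\geq3$ \cite{np-poisson}. Deya and Nourdin \cite[Corollary 1.2]{DN} proved the same for the {\it tetilla law}, that is, the law of the normalized anticommutator of two free semicircular variables, and they stressed how little was known about the laws that a given chaos can carry. There are also general restrictions on these laws, such as the absence of atoms proved by Mai \cite{mai}, but this property is common to all orders.

The present paper settles the problem. The answer is negative.

\begin{thm}\label{main}
There exist real-valued mirror symmetric kernels $g\in L^2(\R_+^4)$ and $f\in L^2(\R_+^6)$, both of norm one, such that $I_4(g)$ and $I_6(f)$ have the same law.
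\end{thm}

Say that $f\in L^2(\R_+^q)$ has {\it finite rank} if $f\in H^{\otimes q}$ for some finite-dimensional subspace $H$ of $L^2(\R_+)$. Step functions have finite rank, and so does the kernel $g$ that we construct. Our second result shows that the kernel $f$ then cannot have finite rank.

\begin{thm}\label{finite}
Let $p,q\geq1$, and let $g\in L^2(\R_+^p)$ and $f\in L^2(\R_+^q)$ be nonzero mirror symmetric kernels of finite rank. If $I_p(g)$ and $I_q(f)$ have the same law, then $p=q$.
\end{thm}

The proofs in \cite{DN,knps,np-poisson} express finitely many moments through contractions. Here all the moments have to be handled at once, and we work instead with the analytic continuation of matrix-valued Cauchy transforms. For a kernel of finite rank this continuation is algebraic, as was shown by Shlyakhtenko and Skoufranis \cite{SS}, and we read the order off the logarithmic potential of the law. To do so, we write this potential as a critical value. That idea is also used by Kargin \cite{kargin} to compute Fuglede--Kadison determinants of matrix semicircular elements, a problem studied earlier by Mai and Speicher \cite{MS}; see \cite{kontsevich} for a related algebraicity theorem over free groups. For Theorem \ref{main}, we show that an infinite sum of small terms can correct {\it exactly} any sufficiently small holomorphic error along a suitable complex curve (Proposition \ref{correct}).

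Theorem \ref{main} propagates to higher orders.

\begin{cor}\label{many}
For every $p\geq4$, there is a probability measure of variance one that is the law of a Wigner integral of order $q$ for every $q$ such that $p\leq q\leq 3p/2$ and $q-p$ is even.
\end{cor}

Our construction does not give the common law in closed form. Nor does it determine all the pairs of orders that share a law: orders of different parity, and the orders $2$ and $3$, are not covered.

Section 2 gathers the preliminaries. The three statements above are proved in Section 3, apart from two technical lemmas, which are proved in the appendix (Section 4).

\section{Preliminaries}

\subsection{Wigner chaoses}
We refer to \cite{BS,NS} for the following facts. We work in a tracial $W^*$-probability space $(\mathscr A,E)$, and we allow complex kernels until the last lines of the proof of Theorem \ref{main}. Let $\cH_q=\{I_q(f):f\in L^2(\R_+^q)\}$ and $\cH_0=\C$. These spaces are mutually orthogonal, $I_q$ is an $L^2$-isometry, and
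\begin{equation}\label{haag}
\|I_q(f)\|_\infty\leq(q+1)\|f\|_{L^2}.
\end{equation}
The integral $I_q(f)$ is self-adjoint if and only if $f$ is {\it mirror symmetric}, that is, $f(t_1,\ldots,t_q)=\overline{f(t_q,\ldots,t_1)}$. Integrals whose kernels live on disjoint sets of times are free, and they satisfy $I_p(g)I_q(f)=I_{p+q}(g\otimes f)$. Since laws are preserved by real isometries of $L^2(\R_+)$, we may always introduce {\it fresh} variables, living on a set of times not yet used.

If $f$ has finite rank, then $I_q(f)$ is a polynomial of degree at most $q$ in finitely many free standard semicircular variables $s_i=I_1(e_i)$, and it is orthogonal to all polynomials of degree less than $q$.

\subsection{Matrices over a chaos and potentials}
On matrices, $E$ acts entrywise and $\Tr$ is the non-normalized trace. Gradients are defined by $d\varphi=\Tr(\nabla\varphi\,dx)$. For a self-adjoint $B\in M_d(\mathscr A)$ and small $\alpha,x\in M_d(\C)$, set
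\begin{align*}
\Psi_B(\alpha)&=\sum_{n\geq1}\frac1n\Tr E[(B\alpha)^n],\\
\mathcal K_B(x)&=\sum_{n\geq1}\frac1n\sum_{i_1,j_1,\ldots,i_n,j_n}\kappa_n(B_{i_1j_1},\ldots,B_{i_nj_n})\,x_{j_1i_2}\cdots x_{j_ni_1},
\end{align*}
where the $\kappa_n$ are the free cumulants. Then $\nabla\mathcal K_B$ is the matrix-valued $R$-transform of $B$, see \cite[Chapters 9 and 10]{MiSp}. With $x=E[\alpha(1-B\alpha)^{-1}]$ and $\sigma=\nabla\mathcal K_B(x)$, one has
\begin{equation}\label{mc}
x=\alpha+\alpha\sigma x,\qquad \nabla\Psi_B(\alpha)=\sigma+\sigma x\sigma .
\end{equation}
The first identity is the moment-cumulant formula. The second follows from it, since $x=\alpha+\alpha\nabla\Psi_B(\alpha)\alpha$.

Let $\cL(X)=\log\det(1+X)-\Tr X$. Whenever three matrices vary subject to $x=\alpha+\alpha\sigma x$, one has
\begin{equation}\label{dL}
d\,\cL(\sigma x)=\Tr[(\sigma+\sigma x\sigma)\,d\alpha]-\Tr[\sigma\,dx].
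\end{equation}
Indeed, by continuity we may assume that $\alpha$ is invertible, and we then differentiate $\cL(\alpha^{-1}x-1)$.

Now let $\cD=\bigoplus_iM_{d_i}(\C)$ be a finite direct sum. We call the components $x_i$ of $x\in\cD$ the {\it sites}, and we write $\nabla_i$ for the gradient in $x_i$. A function $\varphi$ is {\it real} if $\varphi(x^*)=\overline{\varphi(x)}$.

\begin{defi}
Let $q\geq2$. A potential of order $q$ on $\cD$ is a finite sum of germs $\Psi_{B_0}\circ\eta$, where $B_0\in M_e(\cH_{q-2})$ is self-adjoint and $\eta:\cD\to M_e(\C)$ is completely positive. If $q=2$, the linear part of each germ is removed.
\end{defi}

Potentials are real and vanish to second order at $0$. With the notation
\[
\lambda(y)=-\log(1-y)-y,\qquad \lambda'(y)=\frac{y}{1-y},
\]
the potentials of order $2$ are the finite sums of terms $\Tr\lambda(D\eta(x))$, where $D$ is a Hermitian matrix.

\begin{lemma}\label{real}
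Let $\varphi$ be a potential of order $q$, and let the $L_i$ be positive integers, called multiplicities. Embed $\cD$ in $M_d(\C)$ by $x\mapsto\bigoplus_i x_i\otimes1_{L_i}$. There is a self-adjoint $B\in M_d(\cH_q)$, with kernels of finite rank, such that for all small $\alpha\in\cD$ the matrix $x=E[\alpha(1-B\alpha)^{-1}]$ lies in $\cD$ and satisfies
\begin{equation}\label{dyson}
x_i=\alpha_i+\alpha_i\sigma_ix_i,\qquad \sigma_i=\nabla_i\varphi(x)/L_i .
\end{equation}
Moreover $\nabla_i(\Psi_B|_{\cD})(\alpha)=L_i(\sigma_i+\sigma_ix_i\sigma_i)$ and $\Tr E[B^2]=\frac{d^2}{dt^2}\varphi(t1)|_{t=0}$.
\end{lemma}

\begin{proof}
Let $\pi:M_d(\C)\to\cD$ be the trace-preserving conditional expectation. By (\ref{mc}), it suffices to find $B$ with $\mathcal K_B=\varphi\circ\pi$. Cumulants of free matrices add up, so we may assume that $\varphi$ consists of one term $\Psi_{B_0}\circ\eta$. Write $\eta(\pi(x))=\sum_lC_lxC_l^*$ and put $\mathbf c=\sum_lC_ls_l$, with fresh standard semicircular variables $s_l$. If the $a_i$ are free from the $s_l$, the formula for cumulants with products as entries \cite[Theorem 11.12]{NS} gives
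\begin{equation}\label{sas}
\kappa_n(s_{k_1}a_1s_{l_1},\ldots,s_{k_n}a_ns_{l_n})=\delta_{l_1k_2}\cdots\delta_{l_nk_1}E[a_1\cdots a_n].
\end{equation}
Hence $B=\mathbf c^*B_0\mathbf c$, centered if $q=2$, has the required property.
\end{proof}

We say that $B$ {\it realizes} $\varphi$. For $\alpha=1/z$, the matrix $x$ is $E[(z-B)^{-1}]$.

\subsection{Two families of potentials}
Let $\beta$ be the law of $1-(s_1^2+\cdots+s_4^2)$. It is an affine image of the free Poisson law of rate $4$, so it has no atom and its support is $[-8,0]$. Set
\[
\psi_0(u)=3\lambda(u)+\int\lambda(tu)\,d\beta(t).
\]
The next lemma produces the same singularity at $u=1$ in the orders $2$ and $4$.

\begin{lemma}\label{atom}
The functions $\psi_0(\pm u)$ are potentials of order $4$ on $\C$. There are potentials $\psi_L(\pm u)$ of order $2$ such that $\psi_L-L\psi_0$ is holomorphic on $\C\setminus(-\infty,-1/8]$ and tends to $0$ there, locally uniformly, as $L\to\infty$.
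\end{lemma}

\begin{proof}
The matrix $B_0=(\delta_{ij}-s_is_j)_{i,j\leq4}$ has entries in $\cH_2$. By traciality, $\Tr E[(1-B_0)^n]=E[(\sum_i s_i^2)^n]$ for $n\geq1$. The spectral measure of $B_0$ for $\Tr E$ is therefore $3\delta_1+\beta$, and $\Psi_{\pm B_0}(u1)=\psi_0(\pm u)$.

Cut $[-8,0]$ into $L$ intervals of $\beta$-mass $1/L$, with barycenters $t_i$, and let $\psi_L(u)=3L\lambda(u)+\sum_i\lambda(t_iu)$. By Taylor's formula, $|\psi_L-L\psi_0|$ is locally bounded by a constant times the sum of the squared lengths of the intervals. This sum tends to $0$.
\end{proof}

From now on, all sites have size $1$ or $2$. The {\it neutral quantities} of a site are its diagonal entries and, in size $2$, the product of its two off-diagonal entries. If $m$ is a monomial in the entries, $m^*$ is obtained by exchanging the two off-diagonal entries of every site.

\begin{lemma}\label{mono}
Let $m$ be a monomial of degree $d\geq2$ and let $0<\epsilon\leq1$. There are real polynomials $\Delta_0,\Delta_1$ in the neutral quantities of the sites occurring in $m$ such that, for every $t\in\C$,
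\[
\varphi_{m,\epsilon,t}=-\log\big(1+\Delta_0+|t|^2\Delta_1-\epsilon^d(tm+\bar tm^*)\big)
\]
is a potential of order $2$. Each $\Delta_i$ has degree at most $2d$ in the entries, and the moduli of its coefficients add up to at most $9^d\epsilon$.
\end{lemma}

\begin{proof}
To each factor of $m$ we attach a $2\times2$ block having this factor as its $(1,2)$ entry. For an off-diagonal entry, take the site itself, with the two basis vectors exchanged if necessary. For a diagonal entry $a$, take $\left(\begin{smallmatrix}a&a\\a&a\end{smallmatrix}\right)$. The direct sum $\eta(x)$ of these $d$ blocks is a completely positive function of $x$. With matrix units $\mathsf E_{ij}$, let
\[
D=\epsilon\sum_{i<d}(\mathsf E_{2i,2i+1}+\mathsf E_{2i+1,2i})+\epsilon(t\mathsf E_{2d,1}+\bar t\mathsf E_{1,2d}).
\]
Since $\Tr D\eta=0$, we have $\Tr\lambda(D\eta)=-\log\det(1-D\eta)$. For $t\neq0$, write $\det(1-D\eta)=\det D\,\det(D^{-1}-\eta)$. The last matrix is cyclically tridiagonal. In the expansion of its determinant, the two cycles of length $2d$ contribute $-\epsilon^d(tm+\bar tm^*)$ to the product. The other permutations are products of disjoint transpositions of neighbours, and they contribute $1+\Delta_0+|t|^2\Delta_1$. The bounds hold because each row of $1-D\eta$ has at most three nonzero entries.
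\end{proof}

\begin{cor}\label{dense}
On a bounded subset of $\cD$, every real polynomial without terms of degree $0$ or $1$ is a uniform limit of differences $\varphi^+-\varphi^-$ of potentials of order $2$ that are holomorphic on a polydisc containing this subset.
\end{cor}

\begin{proof}
Take $N(\varphi_{m,\epsilon,t}-\varphi_{m,\epsilon,0})$ with $t=c/(N\epsilon^d)$. Letting $N\to\infty$ and then $\epsilon\to0$ gives $cm+\bar cm^*$.
\end{proof}

\subsection{Several complex variables}\label{scv}
We write $|\cdot|$ for the largest modulus of the coordinates of a vector, and $\|\cdot\|_V$ for the supremum norm on $V$. A germ at $0$ is said to be holomorphic on an open set containing $0$ if it is the germ of a function holomorphic on this set. We use the following classical theorems of Oka, Weil and Cartan, see \cite{GR,hormander}.
\begin{itemize}
\item[--] A polynomially convex compact set has a basis of polynomially convex compact neighbourhoods. A function holomorphic near such a set is, on this set, a uniform limit of polynomials.
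\item[--] A closed analytic subset of an open polydisc is the common zero set of a family of functions holomorphic on the polydisc.
\item[--] A holomorphic function on a closed complex submanifold of an open polydisc extends holomorphically to the polydisc.
\end{itemize}

\section{Proof of the main results}

\subsection{Sketch of the proof of Theorem \ref{main}}
By (\ref{sas}), the free cumulants of $\sum_{i,j} s_iB_{ij}s_j$ are the numbers $\Tr E[B^n]$. So we look for matrices $B$ over $\cH_2$ and $B'$ over $\cH_4$ such that $E[(z-B)^{-1}]=E[(z-B')^{-1}]$. By (\ref{dyson}), their potentials need not be equal. It is enough that the two gradients agree along the curve $z\mapsto E[(z-B)^{-1}]$.

Away from its singularities, a potential of order $2$ can be approximated by potentials of order $4$. The difficulty is to remove the error exactly, with a square-summable family of terms.

\medskip\noindent
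\emph{Step 1.} We construct a compact piece of complex curve whose boundary contains no real point. The only singularities on it are those of Lemma \ref{atom}, which are the same in both orders. Because the boundary is not real, we can add sites that have a large off-diagonal entry there, while their neutral quantities remain bounded.

\medskip\noindent
\emph{Step 2.} Holomorphic functions on this curve can then be expanded in powers of the large entries. We add infinitely many weakly coupled sites, which square these entries repeatedly. A power $n$ can now be replaced by a monomial of degree $O(\log n)$, and Lemma \ref{mono} produces all such monomials at a summable cost. This allows us to correct any small error.

\medskip\noindent
\emph{Step 3.} We make the error small enough for Step 2 to apply.

\subsection{Proof of Theorem \ref{main}, Step 1: the curve}

\begin{prop}\label{curve}
Let $\gamma_0>0$. There exist sites
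\[
x=(u,v,Z_1,W_1,\ldots,Z_J,W_J)\in\cD=\C^2\oplus M_2(\C)^{2J},
\]
a choice of coordinates $w_j\in\{u,v\}$, a bounded open set $\Omega=\Omega^*$ containing $0$, and a vector-valued holomorphic map $\Phi$ on $\Omega$ with $\Phi(0)=0$, such that the following holds.
\begin{enumerate}
\item[(a)] Let $Y(x)=\big(\gamma_0w_j^2(W_j)_{12},\gamma_0w_j^2(W_j)_{21}\big)_{j\leq J}$. The set
\[
K=\{x\in\Omega:\Phi(x)=0,\ |Y(x)|\leq5\}
\]
is compact. On $\Omega$, the moduli of $u$, $v$ and of the neutral quantities of the $W_j$ are less than $2$.
\item[(b)] There is a sequence, indexed by $n$, of multiplicities $L_i$, of potentials $\varphi_n,\cE_n^{(2)}$ of order $2$ and of potentials $\cE_n^{(4)}$ of order $4$, such that $\nabla\varphi_n$ and $\cE^{(2)}_n-\cE_n^{(4)}$ are holomorphic on $\Omega$, and $\cE^{(2)}_n-\cE_n^{(4)}\to0$ uniformly.
\item[(c)] Let $\varphi^+$ be a potential of order $2$ that is holomorphic on $\Omega$, and let $B_n$ realize $\cE_n^{(2)}+\varphi_n+\varphi^+$. There are holomorphic maps $\Phi_n$, tending to $\Phi$ locally uniformly on $\Omega$, such that $\Phi_n(E[(z-B_n)^{-1}])=0$ for large $z$.
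\end{enumerate}
\end{prop}

\begin{proof}
\emph{1. A curve without real boundary points.} For $T$ large, let
\begin{gather*}
\psi(u)=\psi_0(u)+2^{12}\lambda(u/2)+Tu^2/2,\\
\zeta(u)=\frac1u+\psi'(u)=\frac1u+Tu+\int\frac{t^2u}{1-tu}\,d\nu(t),
\end{gather*}
where $\nu=3\delta_1+\beta+2^{12}\delta_{1/2}$. Let $\nu_k$ be the moments of $\nu$, and note that $\nu_3\geq3$. We have
\[
-\zeta(-T^{-1/2})=2\sqrt T+\nu_2T^{-1/2}-\nu_3T^{-1}+O(T^{-3/2}).
\]
On $(0,1)$ we have $\zeta(u)\geq1/u+Tu$, so the minimum of $\zeta$ there is attained at a point $T^{-1/2}(1+O(T^{-1/2}))$. Using $1/u+(T+\nu_2)u\geq2\sqrt{T+\nu_2}$, we get
\[
\min_{(0,1)}\zeta\geq2\sqrt T+\nu_2T^{-1/2}+\nu_3T^{-1}+O(T^{-3/2}).
\]
Fix $T>64$ such that $\min_{(0,1)}\zeta>-\zeta(u_-)$, where $u_-=-T^{-1/2}$. On $(1,2)$ the function $\zeta$ goes from $-\infty$ to $+\infty$. Let $u_+$ be the first point of this interval where $\zeta=-1$. Since $\zeta<0$ on $[u_-,0)\cup(1,u_+]$, we obtain
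\begin{equation}\label{noreal}
\zeta(u_\pm)+\zeta(u)\neq0\qquad\text{for all }u\in[u_-,u_+]\setminus\{0,1\}.
\end{equation}
Let $\D$ be the closed disc with diameter $[u_-,u_+]$.

Let $(p_l,q_l)_{l\geq1}$ be dense in $(0,1/8)^2$, and put $h_l=\lambda'(p_lu+q_lv)$. For $\delta_1\geq0$, define
\begin{gather*}
\sigma_u=\psi'(u)+\delta_1\sum_l2^{-l}p_lh_l,\qquad
\sigma_v=-\psi'(-v)+\delta_1\sum_l2^{-l}q_lh_l,\\
\Phi^0=uv(1-u)(1+v)\Big(\frac1u+\sigma_u-\frac1v-\sigma_v\Big).
\end{gather*}
The function $\Phi^0$ is holomorphic near $\D\times(-\D)$. Let $\mathcal C$ be its zero set in this closed bidisc. For $\delta_1=0$, the set $\mathcal C$ has no real point on the boundary of the bidisc, by (\ref{noreal}) and because $\zeta$ has simple poles at $0$ and $1$. We fix $\delta_1>0$ so small that this remains true.

\smallskip
\emph{2. Two sites attached to a boundary point.} Fix $a\in\partial\D$. Set $\theta=|a|^{-2}\leq T$, $b=2\operatorname{Re}(1/a)$, and
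\[
P_0=\frac1u+\theta u,\qquad P_b=P_0-b=\frac{(1-u/a)(1-u/\bar a)}{u},\qquad \varpi=\min(|P_0|,|P_b|).
\]
The zeros of $\varpi$ are $a$, $\bar a$ and $\pm i|a|$. The set $\Sigma=\mathcal C\cap\{\varpi=0\}$ is finite, because $\Phi^0(u,0)=-u(1-u)$ does not vanish at these values of $u$. It contains no real point, so we can write it as a disjoint union $\Sigma_+\cup\overline{\Sigma_+}$.

The closed linear span of the $h_l$ contains all the positive powers of the forms $p_lu+q_lv$, hence all the polynomials vanishing at $0$. Therefore some finite linear combination $\chi$ of the $h_l$ equals $1$ on $\Sigma_+$ and vanishes on $\overline{\Sigma_+}$ to any prescribed order. Let $\tilde\chi$ be the combination with conjugate coefficients. Near a point $(u_0,v_0)\in\Sigma$, one has on $\mathcal C$ the bounds $|v-v_0|^r\leq C|u-u_0|$ and $|u-u_0|^2\leq C\varpi$, where $r$ is the order of the zero of $\Phi^0(u_0,\cdot)$ at $v_0$. Choosing the order of vanishing of $\chi$ large enough, we thus get $|\chi\tilde\chi|\leq C\varpi^2$ on $\mathcal C$.

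Put $\Gamma=\delta_2\left(\begin{smallmatrix}0&\chi\\\tilde\chi&0\end{smallmatrix}\right)=\sum_l\Gamma_lh_l$. The matrices $\Gamma_l$ are Hermitian, and finitely many of them are nonzero. Fix $\delta_2>0$ so small that
\begin{equation}\label{pos}
\delta_2^2|\chi\tilde\chi|\leq\varpi^2/2\ \text{ on }\mathcal C,\qquad \delta_12^{-l}p_l+\Gamma_l\geq0\ \text{ for all }l.
\end{equation}
For $c>0$, consider on $\mathcal C\cap\{\varpi\geq c^{3/4}\}$ the matrices
\begin{gather*}
Z=(P_0-\Gamma)^{-1},\qquad Z^b=Z(1-bZ)^{-1}=\frac{P_b+\Gamma}{P_b^2-\delta_2^2\chi\tilde\chi},\\
W=\big(1/u-cZ-cZ^b\big)^{-1}.
\end{gather*}
Their singularities at $u=0$ are removable. Write $cZ+cZ^b=e_0+e_1\Gamma$ with scalars $e_0,e_1$. By (\ref{pos}), $e_0=O(c/\varpi)$ and $e_1^2\chi\tilde\chi=O(c^2/\varpi^2)$, and both tend uniformly to $0$ with $c$. Since
\[
W=u\,\frac{1-ue_0+ue_1\Gamma}{(1-ue_0)^2-u^2e_1^2\delta_2^2\chi\tilde\chi},
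\]
the matrix $W$ is well defined for small $c$, its diagonal entries are $u(1+o(1))$, and $W_{12}W_{21}=o(1)$.

The points of $\mathcal C$ where $\varpi=c^{3/4}$ approach $\Sigma$ as $c\to0$. At these points, $|e_1|$ is comparable to $c^{-1/2}$, $|u|$ is bounded below, and $\max(|\chi|,|\tilde\chi|)\to1$. We may therefore fix $c$ such that the neutral quantities of $W$ have modulus less than $2$, and
\begin{equation}\label{large}
\gamma_0|u|^2\max(|W_{12}|,|W_{21}|)>5\qquad\text{on }\mathcal C\cap\{\varpi=c^{3/4}\}.
\end{equation}

\smallskip
\emph{3. Proof of (a).} The open set $\{\varpi<c^{3/4}\}$ contains $a$, so finitely many such sets cover $\partial\D$. We proceed in the same way on $\partial(-\D)$, with $v$ and $q_l$ in place of $u$ and $p_l$. This gives $J$ pairs $(Z_j,W_j)$, and we let $w_j\in\{u,v\}$ be the coordinate used for the $j$th pair. Now regard $Z_j$ and $W_j$ as independent variables, and set
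\[
\sigma_{Z_j}=\sigma_{w_j}-\theta_jw_j+\Gamma^{(j)},\qquad
\sigma_{W_j}=\sigma_{w_j}+c_jZ_j+c_jZ_j(1-b_jZ_j)^{-1}.
\]
Let the components of $\Phi$ be $\Phi^0$ and the entries of the matrices
\begin{equation}\label{clone}
x_i-w_j-w_j(\sigma_{x_i}-\sigma_{w_j})x_i,\qquad x_i\in\{Z_j,W_j\},\quad j\leq J.
\end{equation}
Over the compact set $\mathcal C'=\mathcal C\cap\bigcap_j\{\varpi_j\geq c_j^{3/4}\}$, the vanishing of (\ref{clone}) is a triangular system of invertible linear equations. Its solution consists of the matrices of part 2. Let $K$ be the part of their graph over $\mathcal C'$ where $|Y|\leq5$. By (\ref{large}) and the covering property, the points of $K$ lie over the interior of the bidisc and satisfy $\varpi_j>c_j^{3/4}$ for all $j$. Moreover $0\in K=K^*$. Hence (a) holds for every sufficiently small neighbourhood $\Omega=\Omega^*$ of $K$. We take $\Omega$ so small that $\overline\Omega$ lies over the open bidisc and that the matrices $1-b_jZ_j$ are invertible on $\overline\Omega$.

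\smallskip
\emph{4. Proof of (b).} Give the multiplicity $L=n^5$ to $u$ and $v$, the multiplicity $n^3$ to the $Z_j$, and the multiplicity $n$ to the $W_j$. Let $\hat u=u+L^{-1}\sum L_i\Tr x_i$, where the sum runs over the sites $Z_j,W_j$ with $w_j=u$. Define $\hat v$ similarly, and put
\[
\cE^{(2)}_n=\psi_L(\hat u)+\psi_L(-\hat v),\qquad \cE^{(4)}_n=L\psi_0(\hat u)+L\psi_0(-\hat v).
\]
By Lemma \ref{atom}, the difference is holomorphic on $\Omega$ for large $n$ and tends to $0$.

Let $\sigma_i'$ be what remains of $\sigma_{x_i}$ once the term $\psi_0'(u)$ or $-\psi_0'(-v)$ is deleted. We construct $\varphi_n$ such that, uniformly on $\Omega$,
\begin{equation}\label{conv}
\nabla_i\varphi_n/L_i\to\sigma_i'\qquad\text{for every site }x_i.
\end{equation}
The pair $(\sigma'_u,\sigma'_v)$ is the gradient of
\[
T(u^2+v^2)/2+2^{12}\big(\lambda(u/2)+\lambda(-v/2)\big)+\delta_1\sum_l2^{-l}\lambda(p_lu+q_lv).
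\]
Since $u^2/2=\lim_{b\to0}b^{-2}\lambda(bu)$, truncating and rounding the coefficients shows that this function is a limit of potentials of order $2$ in $(u,v)$ divided by $L$.

For $x_i=Z_j$ or $W_j$, the inequality $\theta_j\leq T$ and (\ref{pos}) show that $\sigma_i'$ is a uniformly convergent sum of terms
\[
\eta_1^{\mathsf t}\big(\eta(x)(1-b\eta(x))^{-1}\big),\qquad b\in\R.
\]
Here $\eta$ and $\eta_1$ are completely positive, $\eta_1$ is a function of $x_i$, and $\eta_1^{\mathsf t}$ is its transpose for the trace pairing. Indeed, either $\eta$ is a linear form in $(u,v)$ with nonnegative coefficients and $\eta_1(x_i)=\Tr(Ax_i)$ with $A\geq0$, or $\eta(x)=Z_j$ and $\eta_1(W_j)=c_jW_j$. Up to an arbitrarily small error, we may assume that the sum is finite and that $b\neq0$ in each term. To such a term we associate the potential of order $2$
\[
nL_i\Tr\lambda\Big(b\Big[\eta(x)+\frac{\eta_1(x_i)}{nb^2}\Big]\Big).
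\]
Its gradient is holomorphic on $\Omega$ for large $n$. Its gradient in $x_i$, divided by $L_i$, tends to the given term. Its gradient in the sites on which $\eta$ depends is $O(nL_i)$, whereas these sites have multiplicity at least $n^2L_i$. Adding all these potentials and using a diagonal argument gives (\ref{conv}).

\smallskip
\emph{5. Proof of (c).} Define $\Phi_n$ as $\Phi$, with two changes: $\sigma_{x_i}$ is replaced by $\nabla_i(\cE_n^{(2)}+\varphi_n+\varphi^+)/L_i$, and the factor $(1-u)(1+v)$ in $\Phi^0$ is replaced by $(1-\hat u)(1+\hat v)$. The contribution of $\cE^{(2)}_n$ is the same scalar $\psi_L'(\hat u)/L$ for $u$ and for all the sites attached to $u$, so it cancels in (\ref{clone}). The same holds for $v$. In $\Phi^0$, its poles are cancelled by the new factor. Thus $\Phi_n$ is holomorphic on $\Omega$, and $\Phi_n\to\Phi$ by (\ref{conv}) and Lemma \ref{atom}. Finally, (\ref{dyson}) with $\alpha=1/z$ says that $x_i^{-1}+\sigma_i=z$ for all $i$. This implies $\Phi_n(x)=0$.
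\end{proof}

\subsection{Proof of Theorem \ref{main}, Step 2: exact corrections}
Let $\e>0$ be a small absolute constant, and set $\e_k=2^{-k}\e$ and $\gamma_k=\e_k^3/8$ for $k\geq0$. Note that $\gamma_{k+1}\e_k^3=\gamma_k^2$. Apply Proposition \ref{curve} with this $\gamma_0$, and fix $\Lambda\geq8$ such that $|x|\leq\Lambda/2$ on $\Omega$.

We put $M_{j0}=W_j$, and we introduce {\it auxiliary sites} $M_{jk}$ for $j\leq J$ and $k\geq1$. For $k\geq0$, write
\begin{gather*}
M_{jk}=\begin{pmatrix}a_{jk}&y_{jk}\\\tilde y_{jk}&a'_{jk}\end{pmatrix},\qquad p_{jk}=y_{jk}\tilde y_{jk},\\
Y_{jk}=\gamma_kw_j^2y_{jk},\qquad \tilde Y_{jk}=\gamma_kw_j^2\tilde y_{jk}.
\end{gather*}

\noindent\textbf{Notation.} We use two kinds of commuting formal letters.
\begin{itemize}
\item[--] The {\it bounded letters} are the entries of $x$, of level $0$, and $a_{jk},a'_{jk},p_{jk}$, of level $k\geq1$. Their weight is $\Lambda$.
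\item[--] The {\it large letters} are $Y_{jk},\tilde Y_{jk}$, of level $k\geq0$. Their weight is $R_k=e^{(k+1)^4}$.
\end{itemize}
A {\it word} $m$ is a product of letters. Its level $k(m)$ is the largest level of its letters ($0$ for the empty word), and $d(m)$ is its degree in the entries of the sites. Let $\|m\|_1$ be the product of the weights of its letters, and let $\|m\|=R_{k(m)}\|m\|_1$. Both quantities extend to series of words as weighted $\ell^1$-norms, and both norms are submultiplicative.

Let $\cP$ be the algebra of series with $\|\cdot\|<\infty$. It carries the antilinear involution that extends $m\mapsto m^*$. Each element of $\cP$ defines a bounded holomorphic function of $(x,M)$ on the unit ball of $\ell^\infty$.

\medskip
For a word $m$ with $d=d(m)\geq2$ and $k=k(m)$, put $\epsilon_m=\kappa^{d(k+1)}$. There are at most $(C(k+1))^d$ words with given $d$ and $k$, so we can fix $\kappa\in(0,1)$ such that
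\begin{equation}\label{sum}
\sum_m(3\Lambda)^{2d(m)}\epsilon_m\leq\e .
\end{equation}
As a function, $m$ is a monomial in the entries multiplied by a constant in $(0,1]$. Absorbing this constant in the parameter $\epsilon$ of Lemma \ref{mono}, we obtain potentials of order $2$
\[
\varphi_m(t)=-\log\big(1+\Delta_0+|t|^2\Delta_1-\epsilon_m^{d}(tm+\bar tm^*)\big).
\]
The $\Delta_i$ are polynomials in bounded letters of level at most $k(m)$, and $\|\Delta_i\|_1\leq(3\Lambda)^{2d}\epsilon_m$. For a family $t=(t_m)$ with $|t_m|\leq1$, set
\begin{equation}\label{machine}
\cM_t(x,M)=\sum_{j\leq J}\sum_{k\geq0}\varphi_{y_{jk}^2\tilde y_{j,k+1},\,\e_k,\,1}+\sum_m\varphi_m(t_m).
\end{equation}
This is a series of potentials of order $2$, and it converges normally on the unit ball of $\ell^\infty$.

The next two lemmas are proved in the appendix. The first one says that, for $t=0$, each auxiliary site squares the off-diagonal entries of the previous one.

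\begin{lemma}\label{square}
If the absolute constant $\e$ is small enough, the system
\begin{equation}\label{aux}
M_{jk}=\omega_j(1+\sigma_{jk}M_{jk}),\qquad\sigma_{jk}=\nabla_{M_{jk}}\cM_0(x,M)\qquad(j\leq J,\ k\geq1)
\end{equation}
has a solution $M(\omega,x)$ that is holomorphic for $x\in\Omega$ and $\omega\in\C^J$, $|\omega|<3$, and has the following properties.
\begin{enumerate}
\item[(a)] Its neutral quantities have modulus at most $4$. For $k\geq0$,
\[
y_{j,k+1}=U_{jk}\,\e_k^3\omega_j^2\,y_{jk}^2,\qquad \tilde y_{j,k+1}=U_{jk}\,\e_k^3\omega_j^2\,\tilde y_{jk}^2,
\]
where $U_{jk}$ is holomorphic and $|U_{jk}-1|\leq1/4$. The solution is self-adjoint when $x=x^*$ and $\omega$ is real, and it tends to $0$ in $\ell^\infty$ with $(\omega,x)$.
\item[(b)] There is a real holomorphic function $\cB(\omega,x)$ on the same domain, vanishing to second order at $0$, such that near $0$
\[
\nabla_x\cB=(\nabla_x\cM_0)(x,M(\omega,x)),\qquad \partial_{\omega_j}\cB=\sum_{k\geq1}\Tr(\sigma_{jk}+\sigma_{jk}M_{jk}\sigma_{jk}).
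\]
\end{enumerate}
\end{lemma}

The second lemma is where the compactness of $K$ is used.

\begin{lemma}\label{oka}
There are an open set $V=V^*$, with $0\in V$ and $\overline V\subset\Omega$, and constants $C_0,\delta_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] Every function holomorphic on $\Omega$ is a uniform limit of polynomials on $V$.
\item[(b)] Let $\Phi'$ and $h$ be bounded and holomorphic on $V$, with $\|\Phi'-\Phi\|_V<\delta_0$. There is $H\in\cP$, involving only letters of level $0$, such that $\|H\|\leq C_0\|h\|_V$ and such that $H-h$ and its gradient vanish at all the zeros of $\Phi'$ in a fixed neighbourhood of $0$.
\end{enumerate}
\end{lemma}

We can now prove the correction property.

\begin{prop}\label{correct}
There is $\delta>0$ with the following property. Let $\Phi',h,\rho_1,\ldots,\rho_J$ be holomorphic on $V$, with
\[
\|\Phi'-\Phi\|_V<\delta,\qquad\|h\|_V<\delta,\qquad\|\rho_j-1\|_V<\delta .
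\]
Assume that $h$ and the $\rho_j$ are real near $0$, and that $h$ vanishes to second order at $0$. Let $x(z)$ be a curve of self-adjoint zeros of $\Phi'$ that tends to $0$ as $z\to+\infty$. Let $M(z)$ be the value of $M(\omega,x)$ at $x=x(z)$ and $\omega_j=\rho_j(x)w_j$.

Then there is $t=(t_m)$, with $|t_m|\leq1$, such that the gradient of $\cM_t-\cM_0-h$ with respect to all the sites vanishes at $(x(z),M(z))$ for all large $z$.
\end{prop}

\begin{proof}
We take $\delta\leq\min(\delta_0,1/10)$. All the constants below are independent of $\Phi'$, $h$, $\rho_j$ and the curve. Restrict the curve to large $z$, so that it lies in the unit ball of $\ell^\infty$ and $x(z)$ lies in the neighbourhood of Lemma \ref{oka}(b). Let $\mathcal J\subset\cP$ be the set of series that vanish along the curve together with their gradient. It is a closed ideal, stable under the involution. Since the curve tends to $0$, no element of $\mathcal J$ contains a word of degree $0$ or $1$.

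\smallskip
\emph{1. Reducible words.} We first exhibit words $m$ that coincide along the curve with some $m'\in\cP$ satisfying
\begin{equation}\label{red}
\|m'\|\leq\|m\|_1/8 .
\end{equation}
Through $M(\omega,x)$ with $\omega_j=\rho_jw_j$, each letter becomes a holomorphic function on $V$. For a bounded letter, this function is bounded by $\Lambda/2$. By Lemma \ref{oka}, a product $m$ of $r_0$ bounded letters coincides along the curve with a series of norm at most $C_02^{-r_0}\|m\|_1$. This gives (\ref{red}) when $r_0$ is large.

For large letters, Lemma \ref{square} gives $Y_{j,k+1}=U_{jk}\rho_j^2Y_{jk}^2$, with $|U_{jk}\rho_j^2|\geq1/2$. Hence $m=Y_{jk}^{2^l}$ is the product of $Y_{j,k+l}$ and of a holomorphic function bounded by $2^{2^l}$ on $V$. Applying Lemma \ref{oka} to this function, we obtain $m'$ with
\[
\|m'\|/\|m\|_1\leq C_0\,(2/R_k)^{2^l}R_{k+l}^2 .
\]
For $l=2$, the right-hand side tends to $0$ as $k\to\infty$. For fixed $k$, it tends to $0$ as $l\to\infty$, because $R_k\geq e>2$. The same applies to $\tilde Y_{jk}$. After increasing $r_0$, we can therefore select for each large letter a power that satisfies (\ref{red}), with an exponent at most $r_0$ depending only on the level.

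We call {\it reducible} these powers and the products of $r_0$ bounded letters.

\smallskip
\emph{2. Reduction to short words.} Call a word {\it short} if it is not divisible by a product of two reducible words. A short word has fewer than $2r_0$ bounded letters, and it contains each large letter fewer than $2r_0$ times. So $d(m)\leq C_1(k(m)+1)$ for short words, and
\begin{equation}\label{capacity}
R_{k(m)}\,\epsilon_m^{2d(m)}\geq c_0:=\inf_{k\geq0}e^{(k+1)^4}\kappa^{2C_1^2(k+1)^3}>0 .
\end{equation}
If $m=m_1m_2m_3$ with $m_1,m_2$ reducible, then $(m_1-m_1')(m_2-m_2')m_3\in\mathcal J$. Thus $m$ is congruent modulo $\mathcal J$ to
\[
(m_1'm_2+m_1m_2'-m_1'm_2')m_3,
\]
whose norm is at most $\frac38\|m\|$ by (\ref{red}). Fix one such replacement for every word that is not short, and iterate. At each iteration, the norm of the part that is not short is multiplied by at most $3/8$. In the limit we get a linear map $\mathcal R:\cP\to\cP$ of norm at most $1$ such that $\mathcal RH-H\in\mathcal J$ and $\mathcal RH$ contains only short words. For $H=H^*$, we replace $\mathcal RH$ by its self-adjoint part, which has the same properties.

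\smallskip
\emph{3. A fixed point.} Let $\mathcal Q$ be the real Banach space of self-adjoint series $c=\sum c_mm$ in short words of degree at least $2$. For $c\in\mathcal Q$ with $\|c\|\leq r$, put $t_m=c_m/(2\epsilon_m^{d(m)})$ if $m$ is short, and $t_m=0$ otherwise. By (\ref{capacity}), we have $|t_m|^2\leq r^2/c_0$, and $|t_m|^2$ is an $(r/c_0)$-Lipschitz function of $c_m$. Moreover
\[
\varphi_m(t_m)-\varphi_m(0)=-\log\left(1-\frac{\frac12(c_mm+\bar c_mm^*)-|t_m|^2\Delta_1}{1+\Delta_0}\right).
\]
Write the right-hand side as $\frac12(c_mm+\bar c_mm^*)+G_m(c_m)$. We have $\|\Delta_i\|_1\leq\e$ and $\|c_mm\|_1\leq r$. So, if $r$ is small enough in terms of $c_0$, then $|t_m|\leq1$ and
\[
\|G_m(c_m)-G_m(c'_m)\|_1\leq\tfrac12\|m\|_1|c_m-c'_m|.
\]
All the words of $G_m$ have level at most $k(m)$. Multiplying by $R_{k(m)}$ and summing over $m$, we find that
\[
\cM_t-\cM_0=c+G(c),
\]
where $G$ is a $\frac12$-Lipschitz map from the ball $\{\|c\|\leq r\}$ of $\mathcal Q$ to $\cP$, and $G(0)=0$. The series $G(c)$ is self-adjoint and has no word of degree less than $2$.

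Let $H$ be the self-adjoint part of the series that Lemma \ref{oka} associates with $h$. Then $H-h$ vanishes along the curve together with its gradient. In particular, $H$ has no word of degree less than $2$. If $C_0\delta\leq r/2$, the map $c\mapsto\mathcal R(H-G(c))$ is a contraction of the ball of radius $r$ in $\mathcal Q$. Its fixed point satisfies $c+G(c)-H\in\mathcal J$, which is the desired conclusion.
\end{proof}

\subsection{Proof of Theorem \ref{main}, Step 3: conclusion}
Let $\delta$ be given by Proposition \ref{correct}, and write $w(x)=(w_1,\ldots,w_J)$.

\smallskip
\emph{1. The matrix of order $2$.} By Lemma \ref{oka}(a), the function $\cB(w(x),x)$ is a uniform limit of polynomials on $V$. Since it is real and vanishes to second order at $0$, these polynomials can be chosen real and without terms of degree $0$ or $1$. Corollary \ref{dense} then gives potentials $\varphi^\pm$ of order $2$, holomorphic on $\Omega$, such that
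\[
\|\varphi^+-\varphi^--\cB(w(\cdot),\cdot)\|_V<\delta/3 .
\]
By Proposition \ref{curve}, we can fix $n$ such that $\|\Phi_n-\Phi\|_V<\delta/2$ and $\|\cE^{(2)}_n-\cE^{(4)}_n\|_V<\delta/3$. Let $B\in M_d(\cH_2)$ realize $\cE^{(2)}_n+\varphi_n+\varphi^+$, and put
\[
\xi(z)=E[(z-B)^{-1}],\qquad A=\cE^{(2)}_n-\cE^{(4)}_n+\varphi_n+\varphi^+,\qquad\varphi=\varphi_n+\varphi^- .
\]
Thus $B$ realizes $\cE^{(4)}_n+A$, and $\nabla A$, $\nabla\varphi$ and $A-\varphi$ are holomorphic on $\Omega$.

\smallskip
\emph{2. The error to be corrected.} Let $N$ be a large integer. For $x$ near $\overline V$, consider the following equations in the unknowns $\sigma,\xi\in\cD$:
\begin{equation}\label{wide}
\xi=x(1+\sigma x/N)^{-1},\qquad \sigma+\sigma x\sigma/N+\nabla_\xi\big[\cB(w(\xi),x)\big]=\nabla A(\xi).
\end{equation}
For $1/N=0$, they give $\xi=x$ and an explicit value of $\sigma$. By the implicit function theorem, for large $N$ they have a holomorphic solution $\sigma(x)$, $\xi=\Xi(x)$, with $\sigma$ bounded uniformly in $N$ and $\Xi(x)=x+O(1/N)$. By uniqueness, $\sigma(0)=0$, and near $0$ the solution commutes with the adjoint. In particular $\Xi$ is tangent to the identity at $0$. Define
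\[
h(x)=A(\xi)-\varphi(x)-N\cL(\sigma x/N)-\cB(w(\xi),x),\qquad\xi=\Xi(x).
\]
Here $A(\xi)-\varphi(x)$ means $(A-\varphi)(\xi)$ plus the integral of $d\varphi$ along the segment $[x,\xi]$, so that $h$ is holomorphic on $V$. When we differentiate $h$, the terms in $d\xi$ cancel, by (\ref{dL}) and (\ref{wide}). We are left with
\begin{equation}\label{gradh}
\nabla h=\sigma-\nabla\varphi-(\nabla_x\cB)(w(\xi),x).
\end{equation}
In particular, $h$ vanishes to second order at $0$. As $N\to\infty$, we have uniformly on $V$
\begin{gather*}
h\to\cE^{(2)}_n-\cE^{(4)}_n+\varphi^+-\varphi^--\cB(w(\cdot),\cdot),\\
\Phi':=\Phi_n\circ\Xi\to\Phi_n,\qquad\rho_j:=(w_j\circ\Xi)/w_j\to1 .
\end{gather*}
The functions $\rho_j$ are holomorphic by the first equation in (\ref{wide}). We can thus fix $N$ such that Proposition \ref{correct} applies to the curve $x(z)=\Xi^{-1}(\xi(z))$.

Let $t$ and $M(z)$ be given by that proposition. By (\ref{gradh}) and Lemma \ref{square}(b), the gradient of $\varphi+\cM_t$ in $x$ equals $\sigma$ along the curve. Its gradient in $M_{jk}$ equals that of $\cM_0$. Combining (\ref{dyson}) for $B$ with (\ref{aux}), (\ref{wide}) and Lemma \ref{square}(b), we see that $(\xi(z),x(z),M(z))$ solves, for large real $z$, the system
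\begin{equation}\label{system}
\left\{
\begin{aligned}
&(\sigma_i,\sigma_{jk})=\nabla(\varphi+\cM_t)(x,M),\\
&x_i=\xi_i+\xi_i\sigma_ix_i/N,\qquad M_{jk}=w_j(\xi)(1+\sigma_{jk}M_{jk}),\\
&z\xi_i=1+\frac1{L_i}\Big[\nabla_i\cE^{(4)}_n(\xi)+\sigma_i+\frac{\sigma_ix_i\sigma_i}N\\
&\hskip3.2cm+\sum_{j,k}\Tr(\sigma_{jk}+\sigma_{jk}M_{jk}\sigma_{jk})\nabla_iw_j\Big]\xi_i .
\end{aligned}\right.
\end{equation}

\smallskip
\emph{3. The matrix of order $4$.} Give the multiplicity $N$ to the sites $x_i$ and the multiplicity $1$ to the auxiliary sites. Realize $\varphi$, and each term of the series (\ref{machine}), by a matrix over $\cH_2$, using fresh variables each time. Each of these matrices is supported on finitely many sites. Let $B_0^{(r)}$ be the sum of the first $r$ of them. By normal convergence, Cauchy's estimates and the last formula of Lemma \ref{real}, the sequence $B_0^{(r)}$ is Cauchy for the norm $(\Tr E[X^2])^{1/2}$.

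The map $\eta(\xi)=(\xi,(w_j(\xi)1_2)_{j,k})$ is unital and completely positive. Choose its Kraus operators site by site, so that the matrix $\mathbf c$ in the proof of Lemma \ref{real} does not depend on $r$. Let $B'_r\in M_d(\cH_4)$ be the sum of $\mathbf c^*B_0^{(r)}\mathbf c$ and of a fixed fresh realization of $\cE^{(4)}_n$. Then $B'_r$ realizes $\cE^{(4)}_n+\Psi_{B_0^{(r)}}\circ\eta$ with the multiplicities $L_i$. By (\ref{sas}),
\[
\Tr E[(B'_r-B'_{r'})^2]=\Tr E[(B_0^{(r)}-B_0^{(r')})^2].
\]
So $B'_r$ converges to a self-adjoint matrix $B'\in M_d(\cH_4)$, in $L^2$ and, by (\ref{haag}), in operator norm.

Applying Lemma \ref{real} to $B'_r$ and to $B_0^{(r)}$ shows that $E[(z-B'_r)^{-1}]$ is the $\xi$-component of a small solution of (\ref{system}), with $\varphi+\cM_t$ replaced by its $r$th partial sum. By Cauchy's estimates, the gradients of these partial sums converge uniformly, as holomorphic maps from a small ball of $\ell^\infty$ to $\ell^1$. Divide the last equation of (\ref{system}) by $z$. At $1/z=0$, the linearization of the system at the origin is
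\[
(\xi,x,M)\mapsto\big(\xi,\ x-\xi,\ (M_{jk}-w_j(\xi))_{j,k}\big),
\]
which is invertible on $\ell^\infty$. Hence, for $|z|$ larger than a constant independent of $r$, the full system and the truncated systems each have a unique small solution. These solutions are holomorphic in $1/z$, and those of the truncated systems converge to that of the full system. We conclude that
\[
E[(z-B')^{-1}]=\xi(z)=E[(z-B)^{-1}]
\]
for large real $z$. Therefore $\Tr E[B'^{\,l}]=\Tr E[B^l]$ for all $l\geq1$.

\smallskip
\emph{4. Back to scalars.} Replace $B$ by $\left(\begin{smallmatrix}\operatorname{Re}B&-\operatorname{Im}B\\\operatorname{Im}B&\operatorname{Re}B\end{smallmatrix}\right)$, where the real and imaginary parts are taken on the kernels, and do the same with $B'$. The new matrix is unitarily equivalent to the direct sum of $B$ and of the matrix with conjugate kernels, so all the moments are doubled. With fresh semicircular variables $s_i$, the two elements
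\[
\sum_{i,j}s_iB_{ij}s_j\in\cH_4\qquad\text{and}\qquad\sum_{i,j}s_iB'_{ij}s_j\in\cH_6
\]
are self-adjoint and have real kernels. By (\ref{sas}), they have the same free cumulants, hence the same law. Their variance $\Tr E[B^2]$ is positive, and dividing by its square root completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{finite}}
For a polynomial $P$ in $s=(s_1,\ldots,s_n)$, let $\mathcal NP=\frac d{dt}P(ts)|_{t=1}$.

\begin{prop}\label{det}
Let $P$ be a polynomial of degree $q\geq1$. For large $z$, the two functions
\[
e_P(z)=E[\mathcal NP\,(z-P)^{-1}],\qquad a_P(z)=\exp\Big(E\log(z-P)-\frac12e_P(z)\Big)
\]
are algebraic.
\end{prop}

\begin{proof}
After a translation of $z$, we may assume that $P=\sum_{\mathbf w}P_{\mathbf w}s_{\mathbf w}$ has no constant term, the sum being over strings $\mathbf w$ of indices. Put $y=1/z$. Consider the matrices, indexed by the strings of length less than $q$,
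\[
A_i=\sum_{|\mathbf w|\leq q-2}\mathsf E_{\mathbf w,\mathbf wi}+y\sum_{|\mathbf w|\leq q-1}P_{\mathbf wi}\,\mathsf E_{\mathbf w,\emptyset},\qquad X=\sum_iA_is_i .
\]
Since $X^q=O(y)$, the series below converge for small $y$ and $|t|\leq2$. Every closed path in the expansion of $\Tr X^l$ visits the empty string. If it does so $r$ times, then $r$ of its $l$ rotations start there. By traciality,
\[
\Psi(t):=\sum_{l\geq1}\frac{t^l}l\Tr E[X^l]=\sum_{r\geq1}\frac{y^r}rE[P(ts)^r]=-E\log(1-yP(ts)).
\]
Let $M=E[(1-tX)^{-1}]$, so that $t\Psi'(t)=\Tr(M-1)$. At $t=1$, this gives $\Tr(M-1)=e_P(z)$. Decomposing non-crossing pairings according to the partner of the first point, we get
\begin{equation}\label{quad}
M=1+t^2\sum_iA_iMA_iM .
\end{equation}
This says that $M$ is a critical point of
\[
\mathcal S(M,t)=\log\det M-\Tr(M-1)+\frac{t^2}2\sum_i\Tr(A_iMA_iM).
\]
Hence $t\frac d{dt}\mathcal S(M(t),t)=\Tr(M-1)=t\Psi'(t)$. Both $\mathcal S$ and $\Psi$ vanish at $t=0$, so
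\[
\Psi=\mathcal S=\log\det M-\tfrac12\Tr(M-1).
\]
At $t=1$, we obtain $a_P(z)=z/\det M$.

It remains to see that the entries of $M$, at $t=1$, are algebraic in $y$. For $y=0$, and with the strings ordered by length, the $A_i$ are strictly upper triangular and $M$ is upper triangular. The map $H\mapsto\sum_i(A_iHA_iM+A_iMA_iH)$ is then nilpotent. So the polynomial system (\ref{quad}) has an invertible Jacobian at $M$ for small $y$, and its solution is algebraic.
\end{proof}

Let now $P=I_p(g)$ and $Q=I_q(f)$ be as in Theorem \ref{finite}. They have the same law, so $\exp\big(\frac12(e_P-e_Q)\big)=a_Q/a_P$. Consider a compact Riemann surface on which $e_P-e_Q$ and $a_Q/a_P$ are meromorphic. The form $d(e_P-e_Q)=2\,d\log(a_Q/a_P)$ has at most simple poles, so $e_P-e_Q$ has no pole and is constant. Comparing the coefficients of $z^{-2}$ gives $E[\mathcal NP\cdot P]=E[\mathcal NQ\cdot Q]$.

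The polynomial $\mathcal NP-pP$ has degree less than $p$, so it is orthogonal to $P$. The same holds for $Q$. Thus $pE[P^2]=qE[Q^2]$, and since $E[P^2]=E[Q^2]>0$, we get $p=q$. \qed

\subsection{Proof of Corollary \ref{many}}
Write $p=4k+r$ with $0\leq r\leq3$, and $q=p+2l$, so that $0\leq l\leq k$. Take Wigner integrals $X_1,\ldots,X_{k+r}$ on disjoint sets of times, as follows. The first $l$ are copies of the variable $I_6(f)$ of Theorem \ref{main}, the next $k-l$ are copies of $I_4(g)$, and the last $r$ are standard semicircular variables of order $1$. Then
\[
X_1\cdots X_{k+r}+X_{k+r}\cdots X_1
\]
is a nonzero self-adjoint element of $\cH_q$. The $X_i$ are free and their laws do not depend on $l$, so the law of this element does not depend on $l$ either. It remains to normalize its variance. \qed

\section{Appendix: Proofs of Lemmas \ref{square} and \ref{oka}}

\subsection{Proof of Lemma \ref{square}}
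We omit the index $j$. Put $\mu_k=y_k^2\tilde y_{k+1}+\tilde y_k^2y_{k+1}$. By Lemma \ref{mono}, $\cM_0$ depends on the auxiliary sites only through the quantities $a_k,a'_k,p_k,\mu_k$. Regard them as independent variables of modulus less than $8$. Each of them occurs in at most two terms of the first sum in (\ref{machine}), and these terms are $O(\e_k)$. The second sum is $O(\e)$ by (\ref{sum}). By Cauchy's estimates, when all these variables have modulus at most $4$,
\[
\partial_{a_k}\cM_0,\ \partial_{a'_k}\cM_0,\ \partial_{p_k}\cM_0=O(\e),\qquad\partial_{\mu_k}\cM_0=\e_k^3A_k,\quad A_k=1+O(\e).
\]
These constants are absolute; for the terms involving $W_j$, this uses the bounds in Proposition \ref{curve}(a). Since $\cM_0$ is bounded, its partial derivatives are moreover bounded in $\ell^1$.

We take as unknown the family $(a_k,a_k',U_{k-1})_{k\geq1}$, for all $j$ simultaneously, in the unit ball of $\ell^\infty$ centered at $(\omega,\omega,1)$. We define $y_k$ and $\tilde y_k$ by the recursion in (a). Then
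\[
p_{k+1}=U_k^2\e_k^6\omega^4p_k^2,\qquad\mu_k=2U_k\e_k^3\omega^2p_k^2 .
\]
Since $|p_0|<2$, these quantities have modulus at most $1$ when $\e$ is small. For $k\geq1$, the matrix $\sigma=\nabla_{M_k}\cM_0$ has diagonal entries $\sigma_{11}=\partial_{a_k}\cM_0$ and $\sigma_{22}=\partial_{a'_k}\cM_0$, while
\[
\sigma_{12}=y_k\,\partial_{p_k}\cM_0+\e_{k-1}^3A_{k-1}y_{k-1}^2+2\e_k^3A_k\tilde y_ky_{k+1}=\e_{k-1}^3y_{k-1}^2S_k,
\]
where
\[
S_k=A_{k-1}+U_{k-1}\omega^2\big(\partial_{p_k}\cM_0+2\e_k^6A_kU_k\omega^2p_k\big)=1+O(\e).
\]
Likewise $\sigma_{21}=\e_{k-1}^3\tilde y_{k-1}^2S_k$. Therefore
\[
D_k:=\det(1-\omega\sigma)=(1-\omega\sigma_{11})(1-\omega\sigma_{22})-\omega^2\e_{k-1}^6p_{k-1}^2S_k^2=1+O(\e).
\]
The equation $M_k=\omega(1-\omega\sigma)^{-1}$ holds as soon as
\[
a_k=\omega(1-\omega\sigma_{22})/D_k,\qquad a'_k=\omega(1-\omega\sigma_{11})/D_k,\qquad U_{k-1}=S_k/D_k .
\]
The right-hand sides define a holomorphic map from our unit ball to the concentric ball of radius $O(\e)$. For small $\e$, it is a contraction of the concentric ball of radius $1/4$. Its fixed point is holomorphic in $(\omega,x)$, and it is real by uniqueness. We also have $a_k,a'_k=O(|\omega|)$, $|y_{k+1}|\leq|y_k|^2$ and $|\tilde y_{k+1}|\leq|\tilde y_k|^2$. This proves (a).

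For (b), set $\cB=\cM_0+\sum_{j,k}\cL(\sigma_{jk}M_{jk})$, evaluated at the solution. The general term of the series is
\[
-\log D_k+2-(2-\omega\sigma_{11}-\omega\sigma_{22})/D_k=O(|\sigma_{11}|+|\sigma_{22}|+\e_k).
\]
So the series converges boundedly, and $\cB$ is holomorphic and real. By (\ref{dL}), the terms in $dM_{jk}$ cancel in $d\cB$, and we obtain the two announced formulae. They show that $d\cB$ vanishes at $0$, as does $\cB$. \qed

\subsection{Proof of Lemma \ref{oka}}
We use the theorems recalled in Section \ref{scv}. Since $K$ is compact, the polynomial map $x\mapsto(x,Y(x))$ sends $K\cap\{|Y|<5\}$ onto a closed analytic subset of the polydisc $\{|x|<2\Lambda,\ |Y|<5\}$. This subset is cut out by functions holomorphic on the polydisc, so its intersection with a smaller closed polydisc is polynomially convex. Hence $K_4=K\cap\{|Y|\leq4\}$ is polynomially convex. Let $V=V^*$ be an open neighbourhood of $K_4$ that is contained in a polynomially convex compact subset of $\Omega$. This gives (a).

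For small $r>0$, the compact set $\{x\in\overline V:|Y|\leq4,\ |\Phi|\leq3r\}$ is contained in $V$. Thus $x\mapsto(x,Y(x),\Phi(x))$ embeds
\[
\Pi=\{x\in V:|Y(x)|<4,\ |\Phi(x)|<3r\}
\]
as a closed submanifold of the polydisc $\{|x|<2\Lambda,\ |Y|<4,\ |\tau|<3r\}$. Let $\cP_0$ be the Banach algebra of series in the letters of level $0$, with the norm $\|\cdot\|_1$. The weights of these letters are $\Lambda<2\Lambda$ and $e<4$. By the extension theorem and the open mapping theorem, there is a constant $C$ such that every bounded holomorphic function $h$ on $V$ can be written on $\Pi$ as $h=\hat h(\Phi)$, where
\[
\hat h(\tau)=\sum_\alpha h_\alpha\tau^\alpha,\qquad h_\alpha\in\cP_0,\qquad\sum_\alpha\|h_\alpha\|_1(2r)^{|\alpha|}\leq C\|h\|_V .
\]

Apply this to the components of $\Phi-\Phi'$, and call $\Delta(\tau)$ the resulting vector. If $\delta_0$ is small, $\Delta$ is a contraction of the ball of radius $r$ in the space of vectors over $\cP_0$. Let $\tau_0$ be its fixed point. For the same reason, $\Delta$ evaluated at a point of $\Pi'=\{x\in V:|Y|<e,\ |\Phi|<r\}$ is a contraction of the numerical ball of radius $r$. At a zero of $\Phi'$ in $\Pi'$ we have $\Phi=\Delta(\Phi)$, and hence $\Phi=\tau_0$.

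Write $\equiv$ for equality, together with the gradients, at all the zeros of $\Phi'$ in $\Pi'$. Taylor's formula gives
\begin{equation}\label{taylor}
h\equiv\hat h(\tau_0)+\hat h'(\tau_0)(\Phi-\tau_0).
\end{equation}
It remains to represent $\Phi-\tau_0$ in $\cP_0$. By (a), we can fix a polynomial map $Q$ with $\|Q-\Phi\|_V<\delta_0$. Its components belong to $\cP_0$. Apply (\ref{taylor}) to $Q$, with $\hat Q(\tau)=\tau+\widehat{(Q-\Phi)}(\tau)$. For small $\delta_0$, the matrix $\hat Q'(\tau_0)$ is within $1/2$ of the identity, so that
\[
\Phi-\tau_0\equiv\hat Q'(\tau_0)^{-1}\big(Q-\hat Q(\tau_0)\big).
\]
The right-hand side is a vector over $\cP_0$, bounded independently of $\Phi'$. Substituting it in (\ref{taylor}) proves (b), since $\|\cdot\|=e\|\cdot\|_1$ on $\cP_0$. \qed

\end{document}
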